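\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\inideal}{\operatorname{in}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\smom}{\operatorname{sm}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\ }
\allowdisplaybreaks

\title[The Iima--Yoshino problem over every ring]
{The Iima--Yoshino Problem over Every Ring\\ and for Every Modulus}
\author{Claude}
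\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iima and Yoshino asked for an ideal of a polynomial ring in variables
\(x_1,x_2,\ldots\) whose quotient is a polynomial ring on the \(x_n\)
with \(n\equiv\pm1\pmod5\) and whose initial ideal is
\((x_j^2,x_jx_{j+1}:j\geq1)\). Guo, Shen, Liu and Zhi found one over
fields of characteristic other than \(5\) in which \(z^2+z-1\) has a
root, and left the other fields open. We solve the problem over
\(\ZZ\), and hence over every commutative ring. We also solve the
corresponding problem for the identities of Gordon and Bressoud, for
every modulus \(N\geq4\) and every residue \(1\leq i<N/2\). The
Gr\"obner basis consists of the coefficients of the submaximal
Pfaffians of one skew-symmetric matrix of power series. The proof
assumes no partition identity. Smaller Pfaffians give a similar
theorem for a squarefree model of the coloured partitions of
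Capparelli, Meurman, Primc and Primc.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Throughout, \(R\) is a nonzero commutative ring and
\[
 S=R[x_1,x_2,\ldots],\qquad \deg x_n=n.
\]
We call this degree the \emph{weight}. The following problem, posed
for a field \(R\), seeks an explanation of the first
Rogers--Ramanujan identity by Gr\"obner bases.

\begin{problem}[{\cite[Problem~2.3]{IY}}]\label{prob:IY}
Construct an ideal \(I\) of \(S\) and a monomial order for which
\[
 S/I\cong R[x_n: n\equiv\pm1\ (\mathrm{mod}\ 5)],\qquad
 \inideal(I)=(x_j^2,\ x_jx_{j+1}:j\geq1).
\]
\end{problem}

Guo, Shen, Liu and Zhi \cite{GSLZ} gave a graded solution when \(R\)
is a field of characteristic other than \(5\) that contains a root of
\(z^2+z-1\). They asked whether a solution exists over the remaining
fields, in particular over \(\QQ\) and in characteristic \(5\).

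\heading{Our contributions.}
We remove every hypothesis on the coefficients, and we replace \(5\)
by an arbitrary modulus. Fix integers
\[
 N\geq4,\qquad k=\lfloor N/2\rfloor,\qquad 1\leq i<N/2 .
\]
Let \(J=J_{N,i}\) be generated by \(x_1^i\) and by those monomials
\(x_j^bx_{j+1}^a\), with \(j\geq1\) and \(a,b\geq0\), for which
\begin{equation}\label{eq:J}
\begin{aligned}
 &a+b=k,\quad\text{or}\\
 &a+b=k-1,\quad N\text{ is even},\quad jb+(j+1)a\equiv i\pmod2 .
\end{aligned}
\end{equation}
The monomials outside \(J\), called \emph{standard}, encode the
partitions of Gordon \cite{Gordon} for odd \(N\) and of Bressoud
\cite{Bressoud} for even \(N\). Put
\[
 D=\{n\geq1:n\equiv0,\pm i\ (\mathrm{mod}\ N)\},\qquad
 T=R[x_n:n\notin D]\subseteq S .
\]
Section~\ref{sec:syzygy} defines an explicit family \(\G\) of
homogeneous polynomials with integer coefficients, and an ideal \(I\)
generated by one member of \(\G\) of each weight \(n\in D\).

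\begin{theorem}\label{thm:main}
Let \(R\) be any nonzero commutative ring, let \(N\geq4\), and let
\(1\leq i<N/2\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item The natural map \(T\to S/I\) is an isomorphism of graded
\(R\)-algebras.
\item For the order of Section~\ref{sec:groebner}, \(\G\) is a
Gr\"obner basis of \(I\) with leading coefficients \(\pm1\), and
\(\inideal(I)=J_{N,i}\).
\item If \(N\) is odd and \(i=k\), then \(\G\) is, up to signs, the
reduced Gr\"obner basis.
\end{enumerate}
\end{theorem}

For the one remaining value, \(i=N/2\), no such ideal exists
(Proposition~\ref{prop:limits}). Problem~\ref{prob:IY} is the case
\((N,i)=(5,2)\), where the answer takes a short form.

\begin{corollary}\label{cor:five}
Let \(\delta\) and \(\sigma\) be the sequences of period five with
\[
 (\delta_0,\ldots,\delta_4)=(1,0,1,1,0),\qquad
 (\sigma_0,\ldots,\sigma_4)=(2,-1,1,1,-1),
\]
and read \(x_{n/2}\) as \(0\) for odd \(n\). Over every \(R\), the
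polynomials
\begin{equation}\label{eq:five}
 \delta_nx_n+x_{n/2}^2+\sum_{1\leq m<n/2}\sigma_{n-2m}x_mx_{n-m}
 \qquad(n\geq2)
\end{equation}
form, up to signs, the reduced Gr\"obner basis of a graded solution
of Problem~\ref{prob:IY}.
\end{corollary}

Theorem~\ref{thm:coloured} extends the construction to partitions
with any number of colours.

\heading{Related work.}
The closest work is \cite{GSLZ}. From it we take the monomial order,
the use of a syzygy both to discard generators and to resolve critical
pairs, and the matching argument of Section~\ref{sec:partitions}. Its
relations involve a fifth root of unity, which is the source of the
field hypothesis. Ours use residue classes of exponents instead.
Bruschek, Mourtada and Schepers \cite{BMS} obtained \(J_{2k+1,k}\) in
characteristic zero from the arcs of a fat point, but their quotient
has nilpotents.

For odd \(N\), our matrix is modelled on the Klein matrix of an
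elliptic normal curve; see \cite{Fisher}. The Pfaffian identities we
use are classical; see \cite{BE}. The quadratic entries used for even
\(N\) are, up to sign, binomials of the kind considered in \cite{IY}.
Gr\"obner bases of generic Pfaffian ideals are due to Herzog and Trung
\cite{HT}, and Linshaw and Song \cite{LS} gave standard monomial bases
for arc spaces of Pfaffian varieties. The partition identities that
follow from our theorems are known. What is new is their realization
by ideals with polynomial quotients.

\heading{Organization.}
The relations are built in Section~\ref{sec:syzygy}. Part (a) of
Theorem~\ref{thm:main} is proved in Section~\ref{sec:quotient}, and
parts (b) and (c) in Section~\ref{sec:groebner}.
Section~\ref{sec:partitions} treats ordinary partitions and
Section~\ref{sec:coloured} coloured ones.

\section{The Pfaffian relations and their syzygies}\label{sec:syzygy}

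The rows of our matrix are indexed by a set \(V\) of pairs
\(v=(d_v,\omega_v)\) in \(\{k-1,k\}\times\ZZ/N\), called vertices. The
vertex \(v\) will give relations with at most \(d_v\) factors in each
term and with weights congruent to \(\omega_v\). For odd \(N\), let
\[
 V=\{k\}\times\ZZ/N .
\]
For even \(N\), let \(V=V^i\), where \(V^\varepsilon\) consists of
\begin{itemize}
\item all \((k-1,\omega)\) with \(\omega\equiv\varepsilon\pmod2\),
\item the pair \((k,0)\), if \(\varepsilon\) is odd,
\item the pair \((k,k)\), if \(\varepsilon\equiv k\pmod2\).
\end{itemize}
For distinct \(u,v\in V\) and \(j\geq0\), put
\[
 \ell(u,v)=N-d_u-d_v\in\{0,1,2\},\qquad
 \pi_j(v)=\omega_v-jd_v\in\ZZ/N .
\]
The next lemma lets us treat both parities at once.

\begin{lemma}\label{lem:labels}
The set \(V\) has odd size \(2h+1\). For each \(j\geq0\) there are
integers \(0=a_0<a_1<\cdots<a_h\leq k\) and a labelling
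\(V=\{v_{-h},\ldots,v_h\}\) with the following properties. Here
\(d_s=d_{v_s}\), and for \(s\geq0\) we put \(a_{-s}=-a_s\) and
\(b_s=d_s-a_s\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\pi_j(v_s)=a_s\) for all \(s\).
\item For \(1\leq s\leq h\), we have
\(\ell(v_{s-1},v_{-s})=a_s-a_{s-1}\) and
\(\ell(v_{-s},v_s)=b_{s-1}-b_s\). Both numbers lie in \(\{1,2\}\).
\item \(b_h=0\), and \(d_{-s}=d_s\) for \(0<s<h\).
\end{enumerate}
\end{lemma}

\begin{proof}
For odd \(N\), take \(h=k\) and \(a_s=s\). Then \(b_s=k-s\) and
\(\ell\) is identically \(1\).

Let \(N\) be even. The map \((d,\omega)\mapsto(d,\omega-d)\) carries
\(V^\varepsilon\) onto \(V^{\varepsilon+k-1}\). Hence
\(v\mapsto(d_v,\pi_j(v))\) carries \(V\) onto \(V^\varepsilon\), where
\(\varepsilon=i+j(k-1)\). Let \(a_1,\ldots,a_h\) be the integers in
\([1,k]\) with the parity of \(\varepsilon\). Condition (i) determines
the labelling unless \(a_h=k\). In that case two vertices have
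\(\pi_j=k\), and we let \(v_h\) be the one with \(d_v=k\). Now every
\(d_s\) equals \(k-1\), except that \(d_0=k\) if \(a_1=1\) and
\(d_h=k\) if \(a_h=k\). This gives (ii) and (iii).
\end{proof}

We call this the \emph{\(j\)-labelling}. The symbols
\(v_s,a_s,b_s,d_s\) depend on \(j\). Summing (i) for \(j=0\), and
summing the second formula in (ii), we get
\begin{equation}\label{eq:sums}
 \sum_{v\in V}\omega_v=0,\qquad \sum_{v\in V}d_v=hN .
\end{equation}
A pair of distinct vertices is a \emph{\(j\)-edge} if
\(\pi_j(u)+\pi_j(v)=0\). There are exactly \(h\) such pairs, namely the
\(\{v_{-s},v_s\}\). Since
\(\pi_{j+1}(u)+\pi_{j+1}(v)=\pi_j(u)+\pi_j(v)+\ell(u,v)\), the \(h\)
pairs \(\{v_{s-1},v_{-s}\}\) are the \((j+1)\)-edges. Thus the
\((j+1)\)-edges and the \(j\)-edges alternate along the path
\begin{equation}\label{eq:path}
 v_0,\ v_{-1},\ v_1,\ v_{-2},\ v_2,\ \ldots,\ v_{-h},\ v_h .
\end{equation}
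In the \(0\)-labelling, \(i=a_\iota\) for some \(\iota\geq1\). The set
\(Z=\{v_0,v_\iota,v_{-\iota}\}\) consists of all vertices with
\(\omega_v\in\{0,i,-i\}\), one for each of these residues.

Set \(z_{0,m}=0\) for all \(m\), set \(z_{1,0}=z_{2,0}=1\), and set
\[
 z_{1,m}=x_m,\qquad z_{2,2m}=x_m^2+x_{2m}\qquad(m\geq1).
\]
Orient each pair of distinct vertices in any way. Define a
skew-symmetric matrix \(M\) over \(\ZZ[x_1,x_2,\ldots][[t]]\), with
zero diagonal, by putting
\begin{equation}\label{eq:M}
 M_{uv}=-M_{vu}=
 \sum_{\substack{m\geq0\\ m\equiv-\omega_u-\omega_v\ (\mathrm{mod}\ N)}}
 z_{\ell(u,v),m}\,t^m
\end{equation}
for each oriented pair \((u,v)\), with one exception: \emph{the
constant term is deleted when \(\{\omega_u,\omega_v\}=\{i,-i\}\).}
When \(\ell(u,v)=2\), only even \(m\) occur in \eqref{eq:M}. At
\(t=0\), the rows indexed by \(Z\) vanish. Every other row has a single
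nonzero entry, equal to \(\pm1\), on its \(0\)-edge.

Order \(V\) totally. For \(U\subseteq V\) of even size, let \(\Pf_U\)
be the Pfaffian of the principal submatrix on \(U\). It is a signed sum
over the perfect matchings of \(U\). Define
\[
 p_v=(-1)^{\#\{u\,:\,u<v\}}\Pf_{V\setminus\{v\}}
 =\sum_{n\geq0}g_{v,n}t^n .
\]

We say that a polynomial has \emph{length \(d\)} if each of its
monomials has at most \(d\) factors. We then pad each monomial to
exactly \(d\) factors with the symbol \(x_0=1\). The coefficients of
\(M_{uv}\) have length \(\ell(u,v)\). So the coefficient of \(t^n\) in
\(\Pf_U\) has weight \(n\) and length \(\sum_{u\in U}(N/2-d_u)\), and
it vanishes unless \(n\equiv-\sum_{u\in U}\omega_u\). By
\eqref{eq:sums}, \(g_{v,n}\) has length \(d_v\) and vanishes unless
\(n\equiv\omega_v\).

For \(n\in D\), write \(g_n=g_{v,n}\), where \(v\in Z\) has
\(\omega_v\equiv n\). The objects in Theorem~\ref{thm:main} are
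\[
 I=(g_n:n\in D),\qquad
 \G=\{g_{v,n}:v\in V,\ n\geq i,\ n\equiv\omega_v\}.
\]

\begin{proposition}[Pfaffian syzygies]\label{prop:syzygy}
We have \(\sum_uM_{vu}p_u=0\) for every \(v\in V\). More generally,
every \(B\subseteq V\) of odd size gives an identity
\begin{equation}\label{eq:syzygy}
 \sum_{u\notin B}\pm\Pf_{B\cup\{u\}}\,p_u=0 .
\end{equation}
\end{proposition}

\begin{proof}
A Pfaffian formed from a list of indices with a repetition is zero.
Expanding the Pfaffian of the list \((v,V)\) along its first row gives
the first identity. For any \(u\in V\), the Pfaffian of the list
\((B,u)\) expands along its last column as
\(\sum_{v\in B}\pm\Pf_{B\setminus\{v\}}M_{vu}\), with signs independent
of \(u\). Multiply by \(p_u\) and sum over \(u\). The result is zero by
the first identity, and the terms with \(u\in B\) vanish.
\end{proof}

\begin{proposition}\label{prop:all}
Every \(g_{v,n}\) lies in \(I\), and \(g_{v,n}=0\) for \(n<i\). In
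particular, \(\G\) generates \(I\).
\end{proposition}

\begin{proof}
At \(t=0\), each \(p_v\) is the Pfaffian of a matrix with a zero row,
up to sign. Hence \(g_{v,0}=0\). Let \(n\geq1\). If \(v\in Z\), then
either \(g_{v,n}=0\), or \(n\in D\) and \(g_{v,n}=g_n\). If
\(v\notin Z\), let \(\{v,v'\}\) be its \(0\)-edge. The coefficient of
\(t^n\) in \(\sum_uM_{v'u}p_u=0\) expresses \(\pm g_{v,n}\) as an
\(S\)-linear combination of the \(g_{u,m}\) with \(m<n\). Since
\(\min D=i\), both assertions follow by induction on \(n\).
\end{proof}

\section{The quotient isomorphism}\label{sec:quotient}

\begin{proposition}\label{prop:quotient}
For \(n\in D\), we have \(g_n=\pm x_n+e_n\) with
\(e_n\in\ZZ[x_1,\ldots,x_{n-1}]\). Consequently \(T\to S/I\) is a
graded isomorphism.
\end{proposition}

\begin{proof}
Write \(Z=\{v,u,u'\}\) with \(\omega_v\equiv n\). A perfect matching of
\(V\setminus\{v\}\) contributes a term linear in the variables only
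when all its edges but one contribute constants. The rows \(u\) and
\(u'\) have no constant terms. So the matching must consist of
\(\{u,u'\}\) and the \(0\)-edges outside \(Z\).

Now \(-\omega_u-\omega_{u'}\equiv n\). Also \(\ell(u,u')\neq0\): this is
clear for odd \(N\), and for even \(N\) the vertices with
\(\omega=\pm i\) have \(d=k-1\). Hence the linear part of \(g_n\) is
that of \(\pm z_{\ell(u,u'),n}\), namely \(\pm x_n\). All other
monomials of weight \(n\) involve only \(x_1,\ldots,x_{n-1}\).

The graded endomorphism of \(S\) that fixes \(T\) and sends \(x_n\) to
\(g_n\) for \(n\in D\) is therefore triangular with diagonal
coefficients \(\pm1\). It is an automorphism, and it carries
\((x_n:n\in D)\) onto \(I\). This proves the second assertion.
\end{proof}

\section{The infinite Gr\"obner basis}\label{sec:groebner}

We use the order of \cite{GSLZ}. The \emph{second moment} of
\(\mu=x_{m_1}\cdots x_{m_d}\) is \(\smom(\mu)=\sum_em_e^2\). Put
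\(\mu\prec\nu\) if \(\mu\) has smaller weight, or if it has the same
weight and larger second moment. Break ties lexicographically. This
order respects multiplication. It is a well-order because there are
finitely many monomials of each weight.

For a monomial \(\mu\) of weight \(n\), padded to length \(d\), define
its \emph{deviation} from \(j\) by
\begin{equation}\label{eq:dev}
 \dev_j(\mu)=\sum_{e=1}^d(m_e-j)^2=\smom(\mu)-2jn+dj^2 .
\end{equation}
At fixed weight and length, a larger deviation means a smaller
monomial. Since the \(m_e-j\) are integers,
\begin{equation}\label{eq:bound}
 \dev_j(\mu)\geq|n-jd| .
\end{equation}
If \(n=jd+a\) with \(0\leq a\leq d\), equality holds only for the
\emph{balanced} monomial \(q_{d,n}=x_j^{d-a}x_{j+1}^a\). So \(q_{d,n}\)
is the largest monomial of weight \(n\) and length \(d\).

It is convenient to list the relations in a single sequence. Using the
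\(j\)-labelling, put
\[
 G_{j,s}=g_{v_s,\;jd_s+a_s}
\]
for \(j\geq0\) and \(0\leq s\leq h\), and also for \(j\geq1\) and
\(-h<s<0\). Each pair \((v,n)\) with \(n\geq0\) and
\(n\equiv\omega_v\) arises from exactly one \((j,s)\) with
\(0\leq s<h\). Indeed, write \(n=jd_v+a\) with \(0\leq a<d_v\). Then
\(\pi_j(v)=a\) and \(a<k\), so \(v=v_s\) and \(a=a_s\) with \(s\geq0\).
The condition \(a_s<d_s\) is equivalent to \(s<h\). Moreover,
\begin{equation}\label{eq:relabel}
 G_{j,-s}=G_{j-1,h-s}\qquad(j\geq1,\ 0\leq s<h),
\end{equation}
because both sides list the \(h\) pairs \((v,n)\) with
\((j-1)d_v<n\leq jd_v\), in decreasing order of \(n-(j-1)d_v\).

\begin{lemma}\label{lem:leading}
Each \(g_{v,n}\in\G\) has leading term \(\pm q_{d_v,n}\). These
monomials generate \(J\).
\end{lemma}

\begin{proof}
Write \(g_{v,n}=G_{j,s}\) with \(0\leq s<h\). We must show that
\(q_{d_v,n}=x_j^{b_s}x_{j+1}^{a_s}\) has coefficient \(\pm1\).

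A padded monomial of \(M_{uu'}\) whose indices lie in \(\{j,j+1\}\) is
\(x_j^{\ell(u,u')}\) or \(x_{j+1}^{\ell(u,u')}\). By \eqref{eq:M}, the
first occurs only on a \(j\)-edge and the second only on a
\((j+1)\)-edge. So only matchings inside the path \eqref{eq:path}
contribute. After \(v_s\) is removed, this path has exactly one perfect
matching:
\[
 \{v_{e-1},v_{-e}\}\quad(1\leq e\leq s),\qquad
 \{v_{-e},v_e\}\quad(s<e\leq h).
\]
By Lemma~\ref{lem:labels}, it contributes
\(\pm x_{j+1}^{a_s}x_j^{b_s}\), unless it uses the deleted constant.
That happens only when \(j=0\) and \(s<\iota\), and then \(n=a_s<i\).

The leading monomials lie in \(J\), and for odd \(N\) they include all
its generators. For even \(N\), they include \(x_1^i=q_{k-1,i}\) and
the generators in the second line of \eqref{eq:J}. Consider a generator
\(x_j^bx_{j+1}^a\) with \(a+b=k\). If \(a,b>0\), its two divisors with
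\(k-1\) factors have consecutive weights, so one of them is a leading
monomial. For a power \(x_j^k\) with \(j\geq1\), the leading monomial
\(x_j^{d_0}\) of \(G_{j,0}\in\G\) is a divisor.
\end{proof}

We now work over \(\QQ\). Call a pair in \(\G\) \emph{resolved} if its
\(S\)-polynomial is a finite sum \(\sum_e f_e\gamma_e\), with
\(\gamma_e\in\G\), in which every \(\lm(f_e\gamma_e)\) is smaller than
the least common multiple of the two leading monomials.

\begin{lemma}\label{lem:pairs}
Each of the following pairs is resolved, provided that both members
have weight at least \(i\):
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \(G_{j,s-1}\) and \(G_{j,s}\), for \(j\geq0\) and
\(1\leq s\leq h\);
\item \(G_{j,-s}\) and \(G_{j,s}\), for \(j\geq1\) and \(1\leq s<h\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use the \(j\)-labelling. By Proposition~\ref{prop:all}, every
nonzero \(g_{u,n}\) below belongs to \(\G\).

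(A) The least common multiple is \(L=x_j^{b_{s-1}}x_{j+1}^{a_s}\). It
is balanced, and its length is \(b_{s-1}+a_s=N-d_{-s}\) by
Lemma~\ref{lem:labels}(ii). Take the coefficient of \(t^{\deg L}\) in
\(\sum_uM_{v_{-s}u}p_u=0\). This is a signed sum of products
\(\mu g_{u,n}\), where \(\mu\) is a monomial of \(M_{v_{-s}u}\). Each
product has length \(\ell(v_{-s},u)+d_u=N-d_{-s}\), so its leading
monomial is at most \(L\).

Equality forces the indices of \(\mu\) to lie in \(\{j,j+1\}\). Then
\(u\) is one of the two neighbours of \(v_{-s}\) in \eqref{eq:path},
and the product is
\[
 x_{j+1}^{a_s-a_{s-1}}G_{j,s-1}
 \qquad\text{or}\qquad
 x_j^{b_{s-1}-b_s}G_{j,s}.
\]
Both occur with coefficient \(\pm1\). For \(j=0\) this uses the
hypothesis \(a_{s-1}\geq i\), which shows that \(s\neq\iota\). The
monomial \(L\) must cancel between these two terms. Their sum is
therefore the \(S\)-polynomial up to sign, and the other terms give the
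required expression.

(B) Here \(L=x_{j-1}^{a_s}x_j^{b_s}x_{j+1}^{a_s}\). It has length
\(\Lambda=a_s+d_s\), weight \(j\Lambda\), and deviation \(2a_s\) from
\(j\). Apply \eqref{eq:syzygy} with \(B=\{v_e:|e|<s\}\), and let
\(f_{u,m}\) be the coefficient of \(t^m\) in \(\Pf_{B\cup\{u\}}\). We
get
\begin{equation}\label{eq:mirror}
 \sum_{u\notin B}\ \sum_{m+n=j\Lambda}\pm f_{u,m}\,g_{u,n}=0 .
\end{equation}

The set \(B\cup\{v_{-s}\}\) is an initial segment of \eqref{eq:path}.
It has exactly one perfect matching by \((j+1)\)-edges, and the values
of \(\ell\) on this matching add up to \(a_s\). Hence \(f_{v_{-s},m}\)
has length \(a_s\), and for \(m=(j+1)a_s\) its leading term is
\(\pm x_{j+1}^{a_s}\). Since \(d_{-s}=d_s\), the formula for the length
of a Pfaffian shows that every \(f_{u,m}\) has length \(\Lambda-d_u\).

Consider a nonzero term of \eqref{eq:mirror} with \(u=v_e\), so that
\(|e|\geq s\). We have \(m-j(\Lambda-d_u)=-(n-jd_u)\). Applying
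\eqref{eq:bound} to both factors shows that every monomial of the term
has deviation at least \(2|n-jd_u|\). Also \(n-jd_u\equiv a_e\pmod N\)
and \(|a_e|\leq N/2\), so
\[
 |n-jd_u|\geq|a_e|\geq a_s .
\]
As \(a_s<N/2\), equality throughout requires \(e=\pm s\) and
\(n=jd_s+a_e\). All other terms lie strictly below \(L\).

In the two remaining terms, \(f_{u,m}\) has length \(a_s\) and weight
\((j\mp1)a_s\). Its largest possible monomial is \(x_{j\mp1}^{a_s}\).
So, for some integer \(c\), the identity \eqref{eq:mirror} writes
\[
 \pm x_{j+1}^{a_s}G_{j,-s}+c\,x_{j-1}^{a_s}G_{j,s}
\]
as a sum of multiples of members of \(\G\), each with leading monomial
below \(L\). The monomial \(L\) must cancel in the displayed
polynomial. Hence \(c=\pm1\), and the polynomial is the
\(S\)-polynomial up to sign.
\end{proof}

\begin{proposition}\label{prop:groebner}
Over every \(R\), the family \(\G\) is a Gr\"obner basis of \(I\), and
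the standard monomials form an \(R\)-basis of \(S/I\).
\end{proposition}

\begin{proof}
First let \(R=\QQ\). By Buchberger's criterion, which holds for
infinite families \cite[Proposition~1.13 and its proof]{IY}, it
suffices to resolve every pair. Pairs with coprime leading monomials
are always resolved. A pair is also resolved if its members are joined
by a chain of resolved pairs whose leading monomials all divide its
least common multiple \(L\). Indeed, the \(S\)-polynomials along the
chain, multiplied by the monomials that raise their least common
multiples to \(L\), telescope.

Suppose that two leading monomials share a variable \(x_j\), where
\(j\geq1\). By \eqref{eq:relabel}, the two relations are \(G_{j,s}\)
and \(G_{j,s'}\) with \(-h<s<s'<h\). Every \(G_{j,e}\) with
\(s\leq e\leq s'\) is in \(\G\), because the relations of weight less
than \(i\) form the initial segment \(G_{0,0},\ldots,G_{0,\iota-1}\) of
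our sequence. For \(e\geq0\),
\[
 \lm(G_{j,\pm e})=x_j^{b_e}x_{j\pm1}^{a_e}
\]
whenever the relation is in \(\G\). Here \(a_e\) increases and \(b_e\)
decreases with \(e\).

If \(ss'\geq0\), use the chain \(s,s+1,\ldots,s'\). Otherwise put
\(e=\min(-s,s')\) and use the chain
\[
 s,\ s+1,\ \ldots,\ -e,\ e,\ e+1,\ \ldots,\ s' .
\]
In both cases all leading monomials in the chain divide \(L\). The step
from \(-e\) to \(e\) has type (B). All other steps have type (A), by
\eqref{eq:relabel}. This proves the proposition over \(\QQ\).

The leading coefficients are \(\pm1\), so division by \(\G\) is
possible over \(\ZZ\), and the standard monomials span \(S/I\) for
\(R=\ZZ\). They are independent over \(\QQ\), so they form a
\(\ZZ\)-basis. Tensoring with \(R\) gives an \(R\)-basis in general.
Finally, a nonzero element of \(I\) with standard leading monomial
would leave a nonzero remainder on division, which contradicts
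independence.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:quotient}. Part (b) follows from
Lemma~\ref{lem:leading} and Proposition~\ref{prop:groebner}. In the
case of (c), the leading monomials have exactly \(k\) factors before
padding, and their weights are distinct. A monomial of \(g_{v,n}\) has
at most \(k\) factors and weight \(n\). If a leading monomial divides
it, then both are equal to \(\lm(g_{v,n})\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Take \((N,i)=(5,2)\), identify \(V\) with \(\ZZ/5\), and use the
orientation \((u,v)\) when \(v-u\equiv1,2\). With the order
\(0<1<\cdots<4\),
\[
 p_v=M_{v+1,v+2}M_{v+3,v+4}-M_{v+1,v+3}M_{v+2,v+4}
     +M_{v+1,v+4}M_{v+2,v+3}.
\]
Let \(X_r=\sum x_mt^m\), summed over \(m\geq1\) with
\(m\equiv r\pmod5\). The only entries with a constant term are
\(M_{41}=-M_{14}=1+X_0\). Therefore
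\[
 -p_v=\delta_vX_v+X_{3v}^2+X_{3v-1}X_{3v+1}-X_{3v-2}X_{3v+2}.
\]
For \(n\equiv v\), the coefficient of \(t^n\) is \eqref{eq:five}.
\end{proof}

\section{The Gordon--Bressoud correspondence}\label{sec:partitions}

For a partition \(\lambda\), write
\(x_\lambda=x_{\lambda_1}x_{\lambda_2}\cdots\). Let \(P(n)\) be the set
of partitions of \(n\) with no part in \(D\). Let \(Q(n)\) be the set
of partitions \(\mu\) of \(n\) with \(x_\mu\notin J\). We write \(\NF\)
for the remainder on division by \(\G\) over \(\ZZ\).

\begin{proposition}\label{prop:matching}
The matrix with entries \([x_\mu]\NF(x_\lambda)\), for \(\mu\in Q(n)\)
and \(\lambda\in P(n)\), is square and has determinant \(\pm1\). For
every prime \(p\), there is a bijection \(\beta:P(n)\to Q(n)\) such
that no coefficient \([x_{\beta(\lambda)}]\NF(x_\lambda)\) is divisible
by \(p\).
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:quotient} and~\ref{prop:groebner}, this is
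the transition matrix between two \(\ZZ\)-bases of \((S/I)_n\). Some
term in the expansion of its determinant is prime to \(p\), and the
permutation indexing that term gives \(\beta\).
\end{proof}

The equality \(|P(n)|=|Q(n)|\) is Gordon's theorem for odd \(N\) and
Bressoud's theorem for even \(N\). Neither was used above.

For the relations \eqref{eq:five}, we have \(x_2\equiv-x_1^2\),
\(x_3\equiv-x_1^3\) and \(x_2x_3\equiv x_5+x_1x_4\) modulo \(I\). Hence
\(\NF(x_1^5)=x_5+x_1x_4\). One might hope for another solution in which
division sends monomials to monomials, and so gives the bijection with
no choice. Part (b) below rules this out.

\begin{proposition}\label{prop:limits}
Let \(R\) be a field, fix any monomial order, and let
\(\mathfrak a\subseteq S\) be a homogeneous ideal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(k\geq2\), and define \(J_{2k,k}\) as in \eqref{eq:J}. If
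\(\inideal(\mathfrak a)=J_{2k,k}\), then \(S/\mathfrak a\) is not a
polynomial ring on homogeneous generators.
\item Let \((N,i)=(5,2)\). If \(\inideal(\mathfrak a)=J_{5,2}\) and
\(T\to S/\mathfrak a\) is an isomorphism, then some monomial of \(T\)
of weight at most \(8\) has a normal form with two or more terms.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The ideal \(J_{2k,k}\) is zero in weights below \(k\), and it
contains \(x_1^k\) and \(x_1^{k-2}x_2\). So \(S/\mathfrak a\) has the
same dimension as \(S\) in weights below \(k\), and dimension at most
\(\dim S_k-2\) in weight \(k\). A graded polynomial ring with the first
property has one generator in each weight \(1,\ldots,k-1\). Its
dimension in weight \(k\) is then at least \(\dim S_k-1\).

(b) Suppose not, and write \(\sim\) for equality in \(S/\mathfrak a\)
up to a nonzero scalar. In each weight up to \(8\), this relation
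matches the standard monomials bijectively with the monomials of \(T\).
Weights \(2,3,5\) give \(x_2\sim x_1^2\), \(x_3\sim x_1^3\) and
\(x_5\sim x_1^5\). In weight \(7\), the partners of \(x_1x_6\) and
\(x_2x_5\) are now known, which leaves \(x_7\sim x_1^3x_4\). In weight
\(8\), the partners of \(x_1x_7\), \(x_2x_6\) and \(x_3x_5\) are known,
which leaves \(x_8\sim x_4^2\). Thus \(x_4x_7\sim x_3x_8\). This is
impossible, since both monomials are standard.
\end{proof}

\section{Extension to coloured partitions}\label{sec:coloured}

Capparelli, Meurman, Primc and Primc conjectured an \(r\)-coloured
version of Gordon's theorem \cite[Conjecture~4.1]{CMPP}; see also
\cite[Conjecture~1.2]{KRTW}. It was recently proved by Yao \cite{Yao};
see also Ding \cite{Ding}. We show that it too comes from an ideal with
polynomial quotient. This section gives new values to \(h\), \(N\) and
\(Z\).

Fix \(r\geq1\) and integers \(h_0,\ldots,h_r\geq0\) with sum
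\(h\geq1\). Put \(N=2h+2r+1\) and
\[
 \Omega_w=\{p=(c,b)\in\ZZ^2:c\leq b,\ 1\leq b+c\leq w\},\qquad
 |p|=b-c .
\]
Write \(p\leq p'\) for the componentwise order. Write \(p\ll p'\) when
both coordinates increase strictly. For each \(m\geq0\), the equation
\(|p|=m\) has \(r\) solutions in \(\Omega_{2r}\) and \(h+r\) solutions
in \(\Omega_{N-1}\).

An \emph{\(r\)-coloured partition} is a finitely supported family of
integers \(f_p\geq0\), indexed by the \(p\in\Omega_{2r}\) with
\(|p|>0\). Its size is \(|f|=\sum f_p|p|\). Adjoin the boundary values
\[
 f_{(d+1,d)}=h_d\ \ (0\leq d<r),\qquad
 f_{(c,c)}=0\ \ (1\leq c<r),\qquad f_{(r,r)}=h_r .
\]
A \emph{path} runs through these points from the line \(b+c=1\) to the
line \(b+c=2r\), with steps \((1,0)\) and \((0,1)\). The partition is
\emph{admissible} if the sum of \(f\) along every path is at most
\(h\). This is the condition of \cite{CMPP,KRTW}, where \(h_d\) is
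written \(k_{r-d}\). Put
\[
 L_c=h_0+\cdots+h_{c-1},\qquad
 K=\{1,\ldots,h+r\}\setminus\{c+L_c:1\leq c\leq r\}.
\]
Then \(|K|=h\). Let \(Z\) be the complement of \(\pm K\) in \(\ZZ/N\).

Let \(S'\) be the polynomial ring over \(R\) in variables \(y_p\) of
weight \(|p|\), for \(p\in\Omega_{N-1}\) with \(|p|>0\). Order its
monomials as in Section~\ref{sec:groebner}, with
\(\smom(y_p)=|p|^2\). Set \(y_{(c,c)}=1\) for \(c\in K\), and
\(y_{(c,c)}=0\) otherwise. With matrix units \(E_{uv}\) indexed by
\(\ZZ/N\), put
\[
 Y=\sum_{p=(c,b)\in\Omega_{N-1}}y_pt^{|p|}(E_{-c,b}-E_{b,-c}).
\]
For distinct residues \(u,v\) and \(m\geq0\) with \(m\equiv u+v\),
exactly one \(p\in\Omega_{N-1}\) has \(|p|=m\) and
\(\{-c,b\}\equiv\{u,v\}\). Indeed, these conditions give
\(b+c\equiv\pm(2v-m)\pmod{2N}\), and exactly one of these two classes
meets \([1,N-1]\).

Let \(I_K\) be generated by the coefficients of all principal
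Pfaffians of \(Y\) of size \(2h+2\), and let
\[
 J_K=(y_{p_0}\cdots y_{p_h}:
 p_0\ll\cdots\ll p_h\text{ in }\Omega_{N-1}).
\]

\begin{theorem}\label{thm:coloured}
Over every \(R\), the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(S'/I_K\) is the polynomial ring on the variables \(y_{(c,b)}\)
with \(\{-c,b\}\not\subseteq Z\) modulo \(N\).
\item \(\inideal(I_K)=J_K\).
\item The monomials outside \(J_K\) are in weight-preserving bijection
with the tuples consisting of an admissible \(r\)-coloured partition
and \(h\) ordinary partitions.
\end{enumerate}
\end{theorem}

For \(h=1\), part (b) is a form of the straightening law of Sottile and
Sturmfels \cite{SoSt}. We pass to general \(h\) by the method of
Sturmfels and Sullivant \cite{StSu}. Part (c) combines Stanley's
transfer map \cite{Stanley} with the shift from weak to strict chains
familiar from letterplace ideals \cite{FGH}.

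\begin{proof}
With \(N\) fixed, we prove (a) and (b) for every nonempty subset \(K\)
of \(\{1,\ldots,(N-1)/2\}\), with \(h=|K|\).

(a) The block of \(Y\) on \(\pm K\) is invertible over \(S'[[t]]\). So
\(Y\) is congruent to the direct sum of this block and its Schur
complement \(Y'\), which is indexed by \(Z\). Congruence preserves the
ideal of Pfaffians of a given size. Hence \(I_K\) is generated by the
coefficients of the entries of \(Y'\). The rows of \(Y\) indexed by
\(Z\) have no constant terms, so \(Y'_{uv}-Y_{uv}\) is at least
quadratic in the variables. Triangular elimination, as in
Proposition~\ref{prop:quotient}, gives (a).

(b) \emph{Leading terms.} Let \(p_s=(c_s,b_s)\) satisfy
\(p_0\ll\cdots\ll p_h\). The integers
\[
 -c_h<\cdots<-c_0<b_0<\cdots<b_h
\]
have diameter less than \(N\). Let \(U\) be their set of residues and
\(W\) their sum. The coefficient of \(t^W\) in the Pfaffian on \(U\) is
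a signed sum of products \(y_{p'_0}\cdots y_{p'_h}\). There is one
product for each way to match \(U\) and to assign to every edge
\(\{u,v\}\) a weight \(m\geq0\), with \(m\equiv u+v\) and total \(W\).

Choose such a weighted matching with \(\sum|p'_s|^2\) minimal. Suppose
that it contains \((c,b)\) and \((c',b')\) with \(c'<c\leq b<b'\).
Replace these edges by \(\{-c,b'\}\) and \(\{-c',b\}\), with weights
\(b'-c\) and \(b-c'\). The new weights have the same sum and lie
strictly between the old ones, which contradicts minimality. So the
\(p'_s\) form a chain for \(\ll\). The integers \(-c'_s,b'_s\) are then
\(2h+2\) consecutive elements of \(U+N\ZZ\), and such a set is
determined by its sum. Hence the chain is \(p_0,\ldots,p_h\). Each
nonzero generator of \(J_K\) is therefore a leading monomial in
\(I_K\), with coefficient \(\pm1\).

It remains to prove that the monomials outside \(J_K\) are independent
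modulo \(I_K\). As in Proposition~\ref{prop:groebner}, we may take
\(R=\QQ\). View \(p=(c,b)\) as the interval \([c,b]\). Two intervals
are incomparable under inclusion exactly when they are related by
\(\ll\).

\emph{Independence for \(K=\{\kappa\}\).} A monomial lies outside
\(J_K\) exactly when its intervals are nested and contain \(\kappa\).
Take indeterminates \(\alpha_c\) for \(c<\kappa\) and \(\beta_b\) for
\(b>\kappa\), and put \(\alpha_\kappa=\beta_\kappa=1\). The matrix
\[
 \sum_{c\leq\kappa\leq b}\alpha_c\beta_b\,t^{b-c}(E_{-c,b}-E_{b,-c})
\]
has rank two and is a specialization of \(Y\). It therefore defines a
homomorphism \(S'/I_K\to\QQ[\alpha,\beta]\).

Give \(\alpha_n\) and \(\beta_n\) the cost
\(n(2n-N)-\kappa(2\kappa-N)\), and extend the cost additively to
monomials. Up to a constant, \(\alpha_c\beta_b\) has cost
\((b-c)^2+(b+c)(b+c-N)\). The last summand is negative exactly when
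\(0<b+c<N\). So if \((c,b)\in\Omega_{N-1}\) and \(c\leq\kappa\leq b\),
then \(\alpha_c\beta_b\) is the unique cheapest term in the image of
\(y_{(c,b)}\). A nested multiset of such intervals is determined by
its left endpoints below \(\kappa\) and its right endpoints above
\(\kappa\). Thus distinct monomials outside \(J_K\) have images with
distinct cheapest terms, and they are independent.

\emph{Independence in general.} Map \(S'\) to the domain
\(\bigotimes_{\kappa\in K}S'/I_{\{\kappa\}}\) by sending each variable
to the sum of its \(h\) copies. Then \(Y\) becomes a sum of \(h\)
matrices of rank two, so \(I_K\) maps to zero.

Let \(\gamma\in S'\) have leading monomial \(\mu\notin J_K\). The
intervals of \(\mu\), together with the \(h\) intervals
\([\kappa,\kappa]\), contain no antichain of size \(h+1\) under
inclusion. By Dilworth's theorem they split into \(h\) chains, and
each chain contains exactly one \([\kappa,\kappa]\). Hence
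\(\mu=\prod_\kappa\mu_\kappa\), with pairwise coprime
\(\mu_\kappa\notin J_{\{\kappa\}}\).

Expand the image of \(\gamma\) in tensor products of standard
monomials. A monomial \(\nu\) maps to a sum of tensors
\(\bigotimes\nu_\kappa\) with \(\prod\nu_\kappa=\nu\), and division can
only lower each \(\nu_\kappa\). So \(\bigotimes\mu_\kappa\) arises only
when \(\nu=\mu\) and \(\nu_\kappa=\mu_\kappa\) for all \(\kappa\). It
arises once, since the \(\mu_\kappa\) are coprime. Its coefficient is
thus the leading coefficient of \(\gamma\), and \(\gamma\notin I_K\).

(c) Let \(\Phi\) be the set of finitely supported order-preserving maps
\(\varphi:\Omega_{2r}\to\{0,\ldots,h\}\) with \(\varphi(c,c)=L_c\) for
\(1\leq c\leq r\). Let \(\varphi^-(p)\) be the maximum of \(\varphi\)
on the points strictly below \(p\), or \(0\) if there are none. We
claim that
\begin{equation}\label{eq:transfer}
 f_p=\varphi(p)-\varphi^-(p)\qquad(|p|>0)
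\end{equation}
defines a bijection from \(\Phi\) to the admissible partitions.

Given \(f\), let \(F(p)\) be the largest sum along an initial segment
of a path ending at \(p\), not counting \(f_{(r,r)}\). Admissibility
means that \(F\leq h\) and \(F(r,r)\leq L_r\). The boundary path
\((1,0),(1,1),(2,1),\ldots,(r,r)\) collects \(L_c\) before \((c,c)\)
and \(h-L_c\) from there on. So an admissible \(f\) has
\(F(c,c)=L_c\), and the restriction of \(F\) to \(\Omega_{2r}\) lies in
\(\Phi\) and satisfies \eqref{eq:transfer}. Conversely, if \(f\) comes
from \(\varphi\in\Phi\), induction on \(b+c\) gives \(F=\varphi\) on
\(\Omega_{2r}\) and \(F(c,c-1)=L_c\). This proves the claim.

Now let \(\mu\) be a monomial of \(S'\). Let \(\Sigma\) consist of the
indices of its variables and the points \((\kappa,\kappa)\) with
\(\kappa\in K\). Write \(p+s\) for \(p+(s,s)\), and define recursively
\begin{equation}\label{eq:greedy}
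 \varphi_\mu(p)=\min\{s\geq\varphi_\mu^-(p):p+s\notin\Sigma\}
 \qquad(p\in\Omega_{2r}).
\end{equation}
This map is order-preserving and finitely supported. We have
\(\varphi_\mu(p)>s\) if and only if there are
\(p_0\leq\cdots\leq p_s\leq p\) in \(\Omega_{2r}\) with
\(p_e+e\in\Sigma\) for every \(e\). Indeed, given such points,
induction on \(e\) shows that \(\varphi_\mu(p_e)>e\). Conversely,
choose \(p_s\leq p\) minimal with \(\varphi_\mu(p_s)>s\). Then
\(p_s+s\in\Sigma\), and we repeat with \(p_s\) and \(s-1\).

The shift \(p_e\mapsto p_e+e\) is a bijection from the sequences
\(p_0\leq\cdots\leq p_h\) in \(\Omega_{2r}\) to the \(\ll\)-chains of
size \(h+1\) in \(\Omega_{N-1}\). Hence \(\mu\notin J_K\) if and only
if \(\varphi_\mu\leq h\). In that case the \(r\) increasing numbers
\(c+\varphi_\mu(c,c)\) lie in \(\{1,\ldots,h+r\}\setminus K\). They are
therefore the numbers \(c+L_c\), and \(\varphi_\mu\in\Phi\).

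Fix \(\varphi\in\Phi\), and let \(f\) be given by \eqref{eq:transfer}.
The recursion \eqref{eq:greedy} holds for \(\varphi\) at each
\((c,c)\). This is because \(\varphi^-(c,c)\geq L_{c-1}\), where
\(L_0=0\), and \(c+s\in K\) for \(L_{c-1}\leq s<L_c\). So
\(\varphi_\mu=\varphi\) exactly when, for every \(p\) with \(|p|>0\),
\[
 y_{p+s}\mid\mu\quad(\varphi^-(p)\leq s<\varphi(p)),
 \qquad y_{p+\varphi(p)}\nmid\mu .
\]
All these variables are distinct, since
\(\varphi^-(p+1)\geq\varphi(p)\). The required variables have total
weight \(|f|\). In each weight, \(r\) of the \(h+r\) variables are
forbidden. Dividing \(\mu\) by the required variables thus leaves an
arbitrary monomial in \(h\) variables of each positive weight. Such a
monomial is an \(h\)-tuple of partitions.
\end{proof}

Comparing Hilbert series in Theorem~\ref{thm:coloured} recovers the
identity conjectured in \cite{CMPP}:
\[
 \sum_{f\text{ admissible}}t^{|f|}
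 =\prod_{m\geq1}(1-t^m)^{-r}
 \prod_{\substack{\{u,v\}\subseteq Z\\u\neq v}}\
 \prod_{\substack{m\geq1\\m\equiv u+v\ (\mathrm{mod}\ N)}}(1-t^m).
\]

\section{Conclusion}\label{sec:conclusion}

Problem~\ref{prob:IY} has a graded solution over every commutative
ring, and so does its analogue for every modulus \(N\geq4\) and every
\(1\leq i<N/2\). This settles the first question at the end of
\cite{GSLZ}. The submaximal Pfaffians of \(M\) give both sides of each
identity. Their linear terms determine the congruence conditions, and
the matchings in the path \eqref{eq:path} determine the difference
conditions.

Two questions are not settled here. The first, raised in \cite{GSLZ},
is to describe a matching as in Proposition~\ref{prop:matching} by a
direct rule. Proposition~\ref{prop:limits}(b) shows that division alone
cannot provide one. The second is whether, for \(r\geq2\), the
squarefree ideal \(J_K\) in Theorem~\ref{thm:coloured} can always be
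replaced by the ideal whose standard monomials are the admissible
partitions themselves.

\end{document}
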